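\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{{\rm On flat circle planes with Desarguesian derived planes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt
\maketitle

\begin{abstract}
We prove that a flat M\"obius, Laguerre or Minkowski plane is ovoidal if and only if all of its derived planes are Desarguesian. Thus such a plane is the geometry of plane sections of a surface in real projective space as soon as its projection from each point is the real affine plane. No smoothness or symmetry is assumed. The main step is to show that any two of the Desarguesian projections are coherent, in the sense that they assign the same cross-ratios to the circles they share.
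\end{abstract}

\section{Introduction}

A {\em M\"obius plane} is a set of points with a family of subsets, called circles, such that three points lie on a unique circle and there is a unique circle through a given point which touches a given circle at another given point. {\em Laguerre} and {\em Minkowski planes} are defined in the same way, but with one or two families of generators whose points cannot be joined by circles. We refer to all three as {\em circle planes}. The circles through a point $p$, together with the generators, are the lines of an affine plane, the {\em derived plane} at $p$.

The standard examples are the plane sections of an ovoid, of a cone over an oval and of a hyperbolic quadric in a three-dimensional projective space. These circle planes are called {\em ovoidal}. Their derived planes are obtained by stereographic projection, so they are all Desarguesian. This article concerns the converse: if all the derived planes are Desarguesian, must the circle plane be ovoidal? Kahn \cite{Kahn} characterised ovoidal planes by the bundle theorem. That condition involves eight points and six circles, and cannot be tested within a single derived plane.

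For finite planes of odd order one Desarguesian derived plane is enough. This is due to Chen and Kaerlein \cite{CK} for Laguerre and Minkowski planes and to Thas \cite{Thas1994} for M\"obius planes. M\"obius planes of even order are always ovoidal \cite{Dembowski}. For Laguerre planes of even order the question was taken up by Rottey and Van de Voorde \cite{RV} and by Thas \cite{Thas2019}; see also \cite[Open problem 5]{HT}.

We consider {\em flat} circle planes, the topological circle planes on the sphere, the cylinder and the torus, which are treated at length in \cite{PS} and \cite{Steinke}. Here one Desarguesian derived plane is not enough. For example, the straight lines of $\R^2$ and the homothetic copies of a differentiable, strictly convex, closed curve form a flat M\"obius plane. Its derived plane at infinity is $\R^2$, but it is in general not ovoidal \cite{Ewald}. Moreover, real ovals and ovoids need not be quadrics, so there is no counterpart of Segre's theorem, on which the results for odd order depend. As far as we know, the converse has remained open for flat planes. We prove it for all three types in Theorem~\ref{main}.

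The plan of the proof comes from Ball, Gamboa and Lavrauw \cite{BGL}. They show that a long additive MDS code over ${\mathbb F}_{q^2}$ with enough linear projections is linear, by proving that the Desarguesian spreads which contain the projections are coherent. This was developed further in \cite{AB}. We use the same strategy, but their way of establishing coherence, by counting lines, is not available over $\R$. Instead, we carry tangent directions from point to point along circles. A path of even length always gives a projectivity. A closed path of odd length normalises the group of closed even paths, and this group is too large for the odd path not to give a projectivity as well.

\section{Circle planes and MDS codes}

Let $\cP$ be a set of points, with a set of subsets called {\em circles} and with $g \in \{0,1,2\}$ partitions, whose parts are called {\em generators}. Two points are {\em parallel} if they are equal or lie on a common generator. Two circles {\em touch} at a common point $p$ if they are equal or meet only in $p$. We have a {\em M\"obius}, {\em Laguerre} or {\em Minkowski plane}, according as $g=0$, $1$ or $2$, if the following hold.
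\begin{enumerate}
\item Three pairwise non-parallel points lie on a unique circle.
\item If $p$ is on a circle $K$ and $q$ is not parallel to $p$, then a unique circle through $q$ touches $K$ at $p$.
\item A generator meets every circle, and every generator of the other family, in exactly one point.
\item Some circle has at least three points and is not all of $\cP$.
\end{enumerate}

The derived plane $A_p$ consists of the points not parallel to $p$. Its lines are the traces of the circles through $p$ and of the generators not through $p$, and we give a line the name of its circle or generator. Let $\Pi_p$ be the projective closure of $A_p$ and let $L_p$ be the line at infinity.

Two circles through $p$ are parallel lines of $A_p$ if and only if they touch at $p$. The point at infinity of such a circle is its {\em direction at $p$}, and $D_p \subseteq L_p$ denotes the set of these directions. The set $L_p \setminus D_p$ has $g$ points, one for each family of generators.

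The {\em projection from $p$} is the map
$$
\pi_p : \cP \setminus \{p\} \rightarrow \Pi_p
$$
which is the identity on $A_p$ and is defined as follows on a point $x \neq p$ parallel to $p$. If $g=1$ then $\pi_p(x)$ is the point at infinity of the generators. If $g=2$ then $\pi_p(x)$ is the point at infinity of the generator through $x$ which does not contain $p$. Two distinct points have the same image if and only if they lie on the same generator through $p$.

If $K$ is a circle not through $p$ then $\pi_p(K)$ is an oval of $\Pi_p$, which meets $L_p$ in $L_p \setminus D_p$. Its tangent at a point $z \in A_p$ is the circle through $p$ which touches $K$ at $z$.

To see the connection with \cite{BGL}, identify each generator of a Laguerre plane with a fixed alphabet. A circle is then a word whose coordinates are indexed by the generators, and the first axiom says that the circles form an MDS code of dimension three. The circles through a point form a projection (or shortening) of this code. A plane which is ovoidal over a field gives a linear code, up to permutations of the symbols in each coordinate.

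\section{Flat circle planes}

A circle plane is {\em flat} if $\cP$ is a sphere, a cylinder or a torus, for $g=0$, $1$ or $2$ respectively, and the set of circles carries a topology in which the geometric operations are continuous. We use the following standard facts, for which see \cite[Chapters 2--5]{PS} and \cite{Steinke}, and \cite{Salzmann} for topological planes and their ovals.

\begin{enumerate}
\item[(F1)] If $A_p$ is Desarguesian then there is a homeomorphism from $A_p$ to $\R^2$ which takes lines to straight lines. Convergence of circles through $p$ agrees with convergence of the corresponding lines.
\item[(F2)] Incidence is a closed relation, and the intersection of a generator with a circle, or with a generator of the other family, varies continuously. The circle through $q$ which touches $K$ at $z$ depends continuously on $(K,z,q)$.
\item[(F3)] If $A_p$ is Desarguesian and $p \notin K$ then $\pi_p(K)$ is a closed oval of the real projective plane, and so is a strictly convex curve. One of the two components of its complement, the {\em exterior}, consists of the points off the oval which lie on a tangent. Every exterior point lies on exactly two tangents.
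\end{enumerate}

From here until Theorem~\ref{main} we fix a flat circle plane in which every derived plane is Desarguesian. Thus each $\Pi_p$ is a real projective plane and each $L_p$ is a real projective line.

\begin{lemma} \label{cont}
The projection $\pi_p$ is continuous.
\end{lemma}

\begin{proof}
We only have to consider a sequence $x_n \rightarrow x$, where $x \neq p$ is parallel to $p$. For large $n$, the terms which are parallel to $p$ have the same image as $x$, so suppose that $x_n \in A_p$. Let $w$ be a limit point of the sequence in $\Pi_p$. Since $x \notin A_p$, we have $w \in L_p$.

If $w \in D_p$ then, along a subsequence, the lines joining a fixed point of $A_p$ to $x_n$ converge to a circle through $p$. This circle contains $x$, which is impossible. Hence $w \notin D_p$, and this settles the case $g=1$.

If $g=2$, let $G$ be the generator through $x$ which misses $p$. The generators through $x_n$ in the family of $G$ converge to $G$ as lines of $A_p$. Therefore $w$ is the point at infinity of $G$, which is $\pi_p(x)$.
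\end{proof}

Suppose that $p$ and $q$ are not parallel. For each $d \in D_p$ there is a unique circle through $p$ and $q$ with direction $d$ at $p$. Let $\tau_{pq}(d)$ be its direction at $q$. By (F1),
$$
\tau_{pq} : D_p \rightarrow D_q
$$
is a homeomorphism, and its inverse is $\tau_{qp}$. A map from $D_p$ to $D_q$ is {\em projective} if it is the restriction of a projectivity from $L_p$ to $L_q$.

The circles through $p$ and $q$ are lines through $q$ in $\Pi_p$, and also lines through $p$ in $\Pi_q$. Borrowing the term from \cite{BGL}, we say that the projections from $p$ and $q$ are {\em coherent} if this correspondence extends to a projectivity between the two pencils. Equivalently, $\tau_{pq}$ is projective.

In a Minkowski plane we always choose the coordinate on $L_p$ so that $D_p=\R \setminus \{0\}$.

\begin{lemma} \label{odd}
In a Minkowski plane, $\tau_{pq}(-d)=-\tau_{pq}(d)$.
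\end{lemma}

\begin{proof}
Take the generators through $q$ as coordinate axes of $A_p$. The four points $(\pm 1,\pm d)$ are the vertices of a rectangle whose sides are generators. Its diagonals are the circles through $p$ and $q$ with directions $d$ and $-d$ at $p$. None of the four points is parallel to $q$, so they form such a rectangle in $A_q$ too, with the same diagonals. The diagonals of a rectangle with sides parallel to the axes have opposite slopes.
\end{proof}

\section{Projections onto Desarguesian planes}

We begin by comparing two derived planes near a point which belongs to both. The transition between them is not assumed to be differentiable, so we work with harmonic quadruples.

\begin{lemma} \label{twostep}
If $p$ is parallel to neither $q$ nor $r$, then $\tau_{pr} \circ \tau_{qp}$ is the restriction of a projectivity $\sigma : L_q \rightarrow L_r$. This projectivity takes the point at infinity of each family of generators to the point at infinity of the same family.
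\end{lemma}

\begin{proof}
Define $\sigma$ to be $\tau_{pr} \circ \tau_{qp}$ on $D_q$, and extend it to a bijection by matching the families of generators. For $d \in D_q$, let $X_d$ be the circle through $p$ and $q$ with direction $d$ at $q$. Then $\sigma(d)$ is the direction at $r$ of the circle through $r$ which touches $X_d$ at $p$.

Suppose that $a_n \neq b_n$ are points tending to $p$ and that, for all $n$, the line joining them in $A_q$ has the same point at infinity $d \in L_q$. We claim that the point at infinity of the line joining them in $A_r$ tends to $\sigma(d)$.

If $d \notin D_q$ then both lines are the same generator and the claim is clear. Otherwise the line in $A_q$ is a circle $K_n$, and $K_n \rightarrow X_d$. The segment of $A_q$ from $a_n$ to $b_n$ shrinks to $p$, so it lies in $A_r$ for large $n$. There it is either a straight segment or, by (F3), a strictly convex arc. In both cases it has a point $z_n$ at which its tangent in $A_r$ is parallel to the chord $a_nb_n$. This tangent is the circle through $r$ which touches $K_n$ at $z_n$. Since $z_n \rightarrow p$, the claim follows from (F2).

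Now let $d_1,d_2,d_3,d_4$ be a harmonic quadruple of $L_q$. There are vectors $u$ and $v$ of $A_q=\R^2$ such that these are the points at infinity of $u$, $v$, $u+v$ and $u-v$. For small $\epsilon>0$, consider the parallelogram
$$
y_1=p, \quad y_2=p+\epsilon u, \quad y_3=p+\epsilon u+\epsilon v, \quad y_4=p+\epsilon v.
$$
Choose coordinates in $A_r$ so that the four points $\sigma(d_i)$ are finite slopes $m_i$, and let $m_{ij}$ be the slope of the line $y_iy_j$ of $A_r$. By the claim, as $\epsilon \rightarrow 0$,
$$
m_{12},m_{34} \rightarrow m_1, \qquad m_{14},m_{23} \rightarrow m_2, \qquad m_{13} \rightarrow m_3, \qquad m_{24} \rightarrow m_4 .
$$
The $m_i$ are distinct, so for small $\epsilon$ no three of the points $y_i$ are collinear in $A_r$. The three pairs of opposite sides of this quadrangle belong to a pencil of conics. Restricting to $L_r$, we find that
$$
(t-m_{12})(t-m_{34}), \qquad (t-m_{14})(t-m_{23}), \qquad (t-m_{13})(t-m_{24})
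$$
are linearly dependent polynomials in $t$. Linear dependence is preserved in the limit, so
$$
(t-m_1)^2, \qquad (t-m_2)^2, \qquad (t-m_3)(t-m_4)
$$
are linearly dependent. This says that $m_1,m_2,m_3,m_4$ is a harmonic quadruple. By von Staudt's theorem, a bijection between real projective lines which preserves harmonic quadruples is a projectivity.
\end{proof}

A {\em path} of length $m$ is a sequence of points $p_0,\ldots,p_m$ in which consecutive points are not parallel. It induces the homeomorphism
$$
\tau_{p_{m-1}p_m} \circ \cdots \circ \tau_{p_0p_1} : D_{p_0} \rightarrow D_{p_m}.
$$
Let $\Gamma_p$ be the group of maps induced by the paths of even length from $p$ to $p$. By Lemma~\ref{twostep}, we can view $\Gamma_p$ as a group of projectivities of $L_p$ which fixes $L_p \setminus D_p$ pointwise.

\begin{lemma} \label{transitive}
Each connected component of $D_p$ is contained in an orbit of $\Gamma_p$.
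\end{lemma}

\begin{proof}
Let $d \neq d'$ belong to the same component. Choose a circle $X$ through $p$ with direction $d$, a point $q \neq p$ of $X$, and a circle $K \neq X$ which touches $X$ at $q$. Then $p \notin K$, and $d$ is an exterior point of the oval $\pi_p(K)$. The oval is disjoint from $D_p$, so $d'$ is also exterior.

By (F3), there is a tangent $X' \neq L_p$ through $d'$. It touches the oval at a point $r \in A_p$, and $r \neq q$ since $X' \neq X$. The points $p,q,r$ are pairwise non-parallel. The circles $X$ and $K$ touch at $q$, and $K$ and $X'$ touch at $r$. Therefore
$$
\tau_{rp} \circ \tau_{qr} \circ \tau_{pq}(d)=d'.
$$

Given any two points of the component, pass from the first to the second through a third, using two such paths. The combined path has length six, so it induces an element of $\Gamma_p$.
\end{proof}

The next theorem is the central step.

\begin{theorem} \label{coherent}
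The projections from any two non-parallel points are coherent.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be non-parallel, let $r$ be parallel to neither, and put
$$
h=\tau_{rp} \circ \tau_{qr} \circ \tau_{pq}.
$$
By Lemma~\ref{twostep}, the map $\tau_{rp} \circ \tau_{qr}$ is projective, so it suffices to prove that $h$ is projective. Write $\Gamma=\Gamma_p$. Since $h$ is induced by a closed path of odd length,
$$
h \Gamma h^{-1}=\Gamma \quad \mbox{and} \quad h^2 \in \Gamma.
$$

{\em Case $g=0$.} Here $D_p=L_p$, and $\Gamma$ is transitive on it by Lemma~\ref{transitive}. The group $\PGL(2,\R)$ is a closed topological subgroup of the group of homeomorphisms of $L_p$, so $h$ also normalises the closure $\overline{\Gamma}$ of $\Gamma$ in $\PGL(2,\R)$.

The group $\overline{\Gamma}$ is a transitive Lie group. Its identity component fixes no point, since otherwise it would fix every point and $\overline{\Gamma}$ would be countable. A connected Lie subgroup of $\PGL(2,\R)$ without a fixed point is either $\mathrm{PSL}(2,\R)$ or a conjugate of the rotation group $\mathrm{PSO}(2)$. Hence $\overline{\Gamma}$ contains such a conjugate $T$.

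Now $hTh^{-1}$ is a non-trivial, compact, connected subgroup of $\PGL(2,\R)$, so it is conjugate to $T$ in $\PGL(2,\R)$. Thus there is a projectivity $f$ such that $h'=f \circ h$ normalises $T$. Identify $L_p$ with $\R/{\mathbb Z}$ so that $T$ acts by translations. The only continuous automorphisms of $T$ are $t \mapsto \pm t$, so $h'(t)=h'(0) \pm t$. This map is a rotation or a reflection of $L_p$. Therefore $h'$ is a projectivity, and so is $h$.

{\em Case $g=1$.} Here $D_p=\R$ and $\Gamma$ is a transitive group of affine maps. We first observe that $\Gamma$ contains all the translations. This is clear if it contains nothing else. Otherwise, by transitivity, there is an $a \neq 1$ such that $\Gamma$ contains $x \mapsto y+a(x-y)$ for every $y \in \R$, and the quotients of these maps are all the translations.

The non-trivial translations are the elements of $\Gamma$ with no fixed point in $D_p$, so $h$ normalises the translation group. Hence $h(x+t)-h(x)$ is independent of $x$. Since $h$ is continuous, it is affine.

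{\em Case $g=2$.} Here $D_p=\R \setminus \{0\}$ and the elements of $\Gamma$ have the form $x \mapsto \lambda x$. By Lemma~\ref{transitive}, every $\lambda>0$ occurs. Since $h$ normalises $\Gamma$, the quotient $h(\lambda x)/h(x)$ is independent of $x$. It is a continuous multiplicative function of $\lambda>0$, so it equals $\lambda^k$ for some real $k$. By Lemma~\ref{odd},
$$
h(x)=c \ \mathrm{sgn}(x) \, |x|^k
$$
for some $c \neq 0$. As $h^2 \in \Gamma$, we have $k^2=1$. Thus $h(x)=cx$ or $h(x)=c/x$.
\end{proof}

\section{The embedding in projective space}

For a point $P$ of $\PG(3,\R)$, let $\mathrm{St}(P)$ be the projective plane formed by the lines and planes through $P$. We recover the surface from two coherent projections, in the way that a scene is reconstructed from two photographs \cite{HZ}. Coherence with the remaining projections then shows that every circle is planar.

\begin{lemma} \label{embed}
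Let $p$ and $q$ be non-parallel points. There is an injection $\iota : \cP \rightarrow \PG(3,\R)$ with the following property. If $r \in \{p,q\}$, or if $r$ is parallel to neither $p$ nor $q$, then there is a collineation $\kappa_r : \Pi_r \rightarrow \mathrm{St}(\iota(r))$ such that
\begin{equation} \label{star}
\iota(x) \in \kappa_r(\pi_r(x)) \quad \mbox{for all } x \neq r.
\end{equation}
\end{lemma}

\begin{proof}
Choose distinct points $P$ and $Q$ of $\PG(3,\R)$ and a collineation $\kappa_p : \Pi_p \rightarrow \mathrm{St}(P)$ which takes $q$ to the line $PQ$. A projectivity between two pencils extends to a collineation. So, by Theorem~\ref{coherent}, there is a collineation $\kappa_q : \Pi_q \rightarrow \mathrm{St}(Q)$ which takes $p$ to $PQ$ and satisfies
$$
\kappa_q(K)=\kappa_p(K)
$$
for every circle $K$ through $p$ and $q$.

Let $x \neq p,q$. The lines $\kappa_p(\pi_p(x))$ and $\kappa_q(\pi_q(x))$ are both different from $PQ$. If $x$ is parallel to neither $p$ nor $q$, they lie in the plane corresponding to the circle through $p$, $q$ and $x$. Such points $x$ are dense, so by Lemma~\ref{cont} the two lines are coplanar for every $x$. They therefore meet in a unique point $\iota(x)$, which is not on $PQ$ and which depends continuously on $x$. Put $\iota(p)=P$ and $\iota(q)=Q$. Then (\ref{star}) holds for $r \in \{p,q\}$.

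Two distinct points with the same image under $\iota$ would have the same projection from $p$ and from $q$. They would then lie on a generator through $p$ and on a generator through $q$. Distinct generators share at most one point, so $\iota$ is injective.

Now let $r$ be parallel to neither $p$ nor $q$. Put $R=\iota(r)$ and let $K_0$ be the circle through $p$, $q$ and $r$. Since the projections from $p$ and $r$ are coherent, the map $K \mapsto \kappa_p(K)$, defined on the circles through $p$ and $r$, extends to a projectivity from the pencil of lines of $\Pi_r$ through $p$ to the pencil of planes through $RP$. In the same way, $\kappa_q$ gives a projectivity from the pencil of lines of $\Pi_r$ through $q$ to the pencil of planes through $RQ$.

Both projectivities take $K_0$ to the plane $PQR$. Regard $K_0$ and $PQR$ as the lines at infinity of $\Pi_r$ and $\mathrm{St}(R)$. The two projectivities are then affine maps of the two coordinates, so together they define a collineation $\kappa_r : \Pi_r \rightarrow \mathrm{St}(R)$. It takes $p$ to $RP$ and $q$ to $RQ$, so (\ref{star}) holds for $x \in \{p,q\}$.

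Suppose that $x \notin K_0$ is parallel to none of $p,q,r$. Let $K$ be the circle through $p,r,x$ and let $K'$ be the circle through $q,r,x$. Then
$$
\iota(x) \in \kappa_p(K) \cap \kappa_q(K')=\kappa_r(K) \cap \kappa_r(K')=\kappa_r(x).
$$
These points $x$ are dense, so (\ref{star}) holds at the remaining points by continuity.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem} \label{main}
A flat M\"obius, Laguerre or Minkowski plane is ovoidal if and only if all of its derived planes are Desarguesian. In that case it is isomorphic to the geometry of non-trivial plane sections of, respectively, an ovoid, a cone over an oval with its vertex removed, or a hyperbolic quadric in $\PG(3,\R)$.
\end{theorem}

\begin{proof}
The derived planes of an ovoidal plane are Desarguesian, by stereographic projection. Conversely, suppose that all the derived planes are Desarguesian, and let $\iota$ be as in Lemma~\ref{embed}. Call $r$ a {\em centre} if the lemma provides a collineation $\kappa_r$. By (\ref{star}), projecting the surface $S=\iota(\cP)$ from the image of a centre $r$ is the same as applying $\kappa_r \circ \pi_r$.

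Every circle and every generator contains a centre. If $r$ is a centre on the circle $K$ then the plane $\kappa_r(K)$ meets $S$ in exactly $\iota(K)$, because the point at infinity of $K$ is not in the image of $\pi_r$. If $r$ is a centre on the generator $G$ then $\pi_r$ is constant on $G \setminus \{r\}$, so $\iota(G)$ is contained in a line $\ell_G$.

{\em Case $g=0$.} Every point $r$ is a centre, and $\pi_r$ is a bijection onto $A_r$. Hence no three points of $S$ are collinear, and the lines through $\iota(r)$ which do not meet $S$ again form the plane $\kappa_r(L_r)$. Thus $S$ is an ovoid. The other planes through $\iota(r)$ are those of the circles through $r$.

{\em Case $g=1$.} Let $r$ be a centre on a generator $G$, and let $G'$ be another generator. The line $G'$ of $\Pi_r$ passes through the point $\pi_r(G \setminus \{r\})$, so $\ell_G$ and $\ell_{G'}$ are distinct lines of the plane $\kappa_r(G')$. Different generators $G'$ give different planes. Hence the lines $\ell_G$ meet pairwise and no three are coplanar, so they all pass through one point $V$.

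Projection from $\iota(r)$ maps $\ell_{G'}$ bijectively to the projective line $G'$ of $\Pi_r$. It takes $\iota(G')$ to the affine part and $V$ to the point at infinity. Therefore $\iota(G')=\ell_{G'} \setminus \{V\}$.

If $K$ is a circle and $r \notin K$ is a centre, then the plane of $\iota(K)$ misses $\iota(r)$, so $\iota(K)$ is projectively equivalent to the oval $\pi_r(K)$. Thus $S$ is a cone over an oval with its vertex $V$ removed. The plane of a circle contains no generator, so it misses $V$. Conversely, a plane which misses $V$ meets three generators in three non-collinear points, and so is the plane of the circle through them.

{\em Case $g=2$.} If $G$ is a generator and $r \notin G$ is a centre, then $\pi_r(G)$ is a whole line of $\Pi_r$. Hence $\iota(G)=\ell_G$. So $S$ is covered by each of two families of pairwise skew lines, and every line of one family meets every line of the other. This makes $S$ a hyperbolic quadric. The plane of a circle contains no generator, so it is not a tangent plane. Conversely, a non-tangent plane is spanned by three pairwise non-parallel points of $S$, and so is the plane of a circle.
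\end{proof}

In the language of Section 2, the case $g=1$ says that the real MDS code of a flat Laguerre plane is equivalent to a linear code whenever all its projections are. This is a continuous counterpart of the main theorem of \cite{BGL}, and it needs no assumption of additivity.

\section{Conclusions and further work}

Together with Kahn's theorem \cite{Kahn}, Theorem~\ref{main} shows that in a flat circle plane the bundle theorem is equivalent to the theorem of Desargues holding in every derived plane.

We have assumed that every derived plane is Desarguesian, whereas the theorem of \cite{BGL} needs only a few linear projections. Lemma~\ref{twostep} uses just two derived planes, and the full hypothesis is needed for coherence only to make $\Gamma_p$ large. It would be interesting to determine the smallest sets of points at which Desarguesian derived planes force a flat circle plane to be ovoidal.

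One could also drop the touching axiom and ask the same question for the spherical circle planes of \cite[Chapter 3]{PS}. Their models are the strictly convex surfaces, possibly with corners. At a corner the maps $\tau_{pq}$ are not defined, so our argument does not apply as it stands. It also relies on the topology of $\R$, and says nothing about circle planes over other fields.

\end{document}
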